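\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Distinguishing Number of Homogeneous Structures with Strong Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colouring of a structure is distinguishing if the identity is the only
automorphism preserving it.

\noindent Laflamme, Nguyen Van Th\'e and Sauer showed that two colours
suffice for non-degenerate countable homogeneous structures with free
amalgamation. They conjectured that every primitive countably infinite
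homogeneous structure needs either two or infinitely many colours.

\noindent We prove this conjecture for all structures with strong
amalgamation, in any relational signature, and with transitivity in place of
primitivity. We also determine which value occurs: two colours suffice exactly
when the automorphism group has a base which is nowhere dense in the topology
generated by the types.
\end{abstract}

\section{Introduction}

Colourings which destroy all the symmetries of a graph go back to L\'aszl\'o
Babai \cite{Ba1}. Michael Albertson and Karen Collins \cite{A-C} called the
least number of colours required the distinguishing number. It is 2 for the
Rado graph, by a theorem of Wilfried Imrich, Sandi Klav\v{z}ar and Vladimir
Trofimov \cite{I-K-T}, and it is infinite for the ordered set of rationals.

Claude Laflamme, Lionel Nguyen Van Th\'e and Norbert Sauer \cite{L-N-S} studied
this number for countable homogeneous structures. Their main result gives the
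value 2 for structures with free amalgamation and minimal arity at least two.
After examining the homogeneous graphs and directed graphs, they conjectured
that every primitive countably infinite homogeneous structure has
distinguishing number 2 or $\omega$.

Since then, Anthony Bonato and Dejan Deli\'c \cite{B-D} have obtained the value
2 from an adjacency property. Bonato, Laflamme, Micheal Pawliuk and Sauer
\cite{B-L-P-S} have proved that every countable Urysohn metric space has
distinguishing number 2 or $\omega$, and have decided between the two from the
set of distances. Theirs is the closest earlier work known to us. There are
also general theorems giving the value 2 for primitive groups with finite
suborbits \cite{S-T-W}, for countable groups with infinite motion
\cite{I-S-T-W}, and for inverse limits of finite permutation groups
\cite{Ba2}. They concern locally compact or countable groups, and do not apply
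to the structures considered here.

We prove the conjecture for every structure with strong amalgamation. The
topology in the statement is the one generated by the types, and is described
in Section \ref{section:topology}.

\begin{thm}\label{thm:main}
Let $\mathfrak{A}$ be a countably infinite homogeneous relational structure
with strong amalgamation, and suppose that $G=\Aut(\mathfrak{A})$ is
transitive. Then the distinguishing number of $\mathfrak{A}$ is $2$ or
$\omega$. More precisely, the following are equivalent.
\begin{enumerate}
\item\label{m:finite} The distinguishing number is finite.
\item\label{m:two} The distinguishing number is $2$.
\item\label{m:base} The pointwise stabilizer in $G$ of some nowhere dense set
is trivial.
\item\label{m:local} The pointwise stabilizer in $G$ of some nowhere dense set
fixes a non-empty open set pointwise.
\end{enumerate}
\end{thm}

Neither the number of relations nor their arities are restricted. The theorem
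covers the dichotomy for Urysohn spaces, and the implication from
(\ref{m:base}) to (\ref{m:two}), which does not need transitivity, extends the
free amalgamation theorem. We do not settle the conjecture for primitive
structures without strong amalgamation.

We now fix the notation and recall the background results.

Let $G$ be a permutation group on a countably infinite set $A$. The
{\em distinguishing number} $D(G)$ is the least number of colours in a
colouring of $A$ preserved by no element of $G$ other than the identity. For a
structure we write $D(\mathfrak{A})=D(\Aut(\mathfrak{A}))$. The pointwise
stabilizer of $K\subseteq A$ is $G_{(K)}$, and the stabilizer of a point $x$ is
$G_x$. The set $K$ is a {\em base} if $G_{(K)}$ is trivial. The group $G$ is
{\em closed} if it contains every permutation which agrees on each finite set
with some element of $G$. It has {\em no algebraicity} if, for every finite
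$F$, all orbits of $G_{(F)}$ on $A\setminus F$ are infinite.

A relational structure is {\em homogeneous} if each isomorphism between finite
substructures extends to an automorphism. Its {\em age} is the class of finite
structures which embed in it. It has {\em strong amalgamation} if any two
members of the age, with domains $B_0$ and $B_1$, which agree on $B_0\cap B_1$
are substructures of a member of the age with domain $B_0\cup B_1$. A tuple is
{\em related} if it belongs to one of the relations. The amalgamation is
{\em free} if it can always be done so that no related tuple meets both
$B_0\setminus B_1$ and $B_1\setminus B_0$. Automorphism groups are closed, and
we use two further standard facts.

\begin{thm}\label{thm:sap}\cite[Section 2.7]{C1}
A countably infinite homogeneous relational structure has strong amalgamation
if and only if its automorphism group has no algebraicity.
\end{thm}

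\begin{thm}\label{thm:sierpinski}\cite{Si}
Every non-empty countable metrizable space without isolated points is
homeomorphic to $\Q$. Hence every countable metrizable space embeds in $\Q$.
\end{thm}

The plan is as follows. In Section \ref{section:topology} we introduce the
topology and turn a nowhere dense base into a distinguishing 2-colouring.
Section \ref{section:converse} contains the converse, which is the main part of
the work. In Section \ref{section:strong} we deduce Theorem \ref{thm:main} and
apply it to several families. Section \ref{section:conclusion} describes what
remains of the conjecture.

\section{Permutation groups and the topology of types}\label{section:topology}

In this section and the next, $G$ is a closed permutation group with no
algebraicity on a countably infinite set $A$.

For a finite set $F$, a {\em type over $F$} is an orbit of $G_{(F)}$ on
$A\setminus F$. If $x$ lies in a type over $F_1$ and in a type over $F_2$, then
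the type of $x$ over $F_1\cup F_2$ is contained in both. So the types form a
countable basis for a topology on $A$, and $G$ acts by homeomorphisms. Finite
sets are closed and non-empty open sets are infinite. It follows that discrete
subspaces, and in particular finite sets, are nowhere dense.

A topology of this kind on the Rado graph is identified with $\Q$ in
\cite[Section 1.9]{C2}. In general there is only one obstruction.

\begin{lem}\label{lem:twins}
Either $A$ is homeomorphic to $\Q$, or there is a non-empty open set $C$ such
that every transposition of two points of $C$ belongs to $G$. In the second
case $D(G)=\omega$ and no base is nowhere dense.
\end{lem}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ have the same type over every finite set
containing neither of them. This relation is $G$-invariant, reflexive and
symmetric. To see that it is transitive, let $y\sim x\sim z$ be distinct and
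let the finite set $F$ avoid $y$ and $z$. The type of $x$ over $\{y,z\}$
contains a point $x'\notin F$, and $y\sim x'\sim z$. So $y$ and $z$ have the
same type over $F$.

Suppose that some class $C$ has more than one point. For distinct $a,b\in C$,
the type of $a$ over $\{b\}$ lies in $C$, so $C$ is open and infinite. Given a
finite $F$ avoiding $a$ and $b$, choose $d\in C\setminus(F\cup\{a,b\})$.
Elements of $G_{(F)}$ carry the pair $(a,b)$ successively to $(d,b)$, $(d,a)$
and $(b,a)$. As $G$ is closed, it contains the transposition of $a$ and $b$.
Hence a distinguishing colouring is injective on $C$, and a base contains all
but at most one point of $C$.

If $\sim$ is equality then $A$ is Hausdorff. The closure of a type $T$ over $F$
lies in $T\cup F$. Each point of $T$ has a neighbourhood inside $T$ whose
closure misses $F$, so $A$ is regular. Having a countable basis, it is
metrizable, and Theorem \ref{thm:sierpinski} applies.
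\end{proof}

The following remark will be used repeatedly.

\begin{lem}\label{lem:union}
Let $(P_n:n\in\omega)$ be open sets with dense union, and let $(K_i)$ be a
family of nowhere dense sets. If each $P_n$ meets only finitely many of the
$K_i$, then $\bigcup_iK_i$ is nowhere dense.
\end{lem}

\begin{proof}
The union is nowhere dense in each $P_n$, and every non-empty open set meets
some $P_n$.
\end{proof}

We can now give the sufficient condition for distinguishing number two. It
plays the part of the fixing types of \cite{L-N-S}. Marking points by
Cantor--Bendixson ranks is a classical device; compare \cite{M-S}.

\begin{thm}\label{thm:two}
If $G$ has a nowhere dense base, then $D(G)=2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:twins}, $A$ is homeomorphic to $\Q$. Let $K$ be a nowhere
dense base, which we may take to be closed. Since $G$ is not trivial,
$K\neq\emptyset$ and $D(G)\geq2$.

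List the types which meet $K$ as $V_1,V_2,\dots$, and choose pairwise disjoint
non-empty clopen sets $U_n\subseteq V_n\setminus K$. This can be done
recursively, because $V_n\setminus\bigcup_{i<n}U_i$ is open and contains
$V_n\cap K\neq\emptyset$, and so is not a subset of $K$.

Let $Z_n$ be the space obtained from $\Q$ and the ordinal interval
$[0,\omega^n]$ by identifying a point of $\Q$ with $\omega^n$. By Theorem
\ref{thm:sierpinski} there is a copy $B_n$ of $Z_n$ in $U_n$. Let $x_n\in B_n$
correspond to the identified point, and put $B=\bigcup_nB_n$.

The subspace $B$ is the topological sum of the $B_n$. The points of $B_n$ with
a scattered neighbourhood in $B$ are those corresponding to ordinals below
$\omega^n$. Their Cantor--Bendixson ranks are $0,\dots,n-1$, and the points of
each of these ranks accumulate at $x_n$. Therefore $x_n$ is the only point of
$B$ which has no scattered neighbourhood, is a limit of points of rank $n-1$,
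and is not a limit of points of rank $n$.

If $g\in G$ satisfies $gB=B$, then $g$ restricts to a homeomorphism of $B$, and
so fixes every $x_n$. The closure of $\{x_n:n\geq1\}$ contains $K$, so $g$
fixes $K$ pointwise and is the identity.
\end{proof}

\begin{defin}
A set $K\subseteq A$ {\em pins} a set $U\subseteq A$ if $G_{(K)}$ fixes $U$
pointwise.
\end{defin}

\begin{lem}\label{lem:global}
If $G$ is transitive and some nowhere dense set pins a non-empty open set, then
$G$ has a nowhere dense base.
\end{lem}

\begin{proof}
Taking images under $G$, we can cover $A$ by open sets $U_0,U_1,\dots$, where
$U_n$ is pinned by a nowhere dense set $K_n$. By Lemma \ref{lem:union} the set
\[
K=\bigcup_{n\in\omega}\Bigl(K_n\setminus\bigcup_{i<n}U_i\Bigr)
\]
is nowhere dense. Let $g\in G_{(K)}$. If $g$ fixes $\bigcup_{i<n}U_i$
pointwise, then it fixes $K_n$, and hence $U_n$, pointwise. By induction $g$ is
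the identity.
\end{proof}

\section{Permutation groups without small bases}\label{section:converse}

Throughout this section we assume that $A$ is homeomorphic to $\Q$ and that
\begin{equation}\tag{$*$}\label{star}
\text{no nowhere dense set pins a non-empty open set.}
\end{equation}
We will show that $D(G)=\omega$.

The model is the argument given in \cite{L-N-S} for the rationals, a version of
which is used in \cite{B-L-P-S}. One finds an interval in which each colour is
dense or absent, and goes back and forth inside it. In our setting it may be
impossible to move points in one type without moving points in many others. We
therefore have to preserve a dense family of types all at once. Fixing the
finite sets which define them will not do, since the union of those sets may be
dense. The first lemma overcomes this difficulty.

A subgroup of $G$ is {\em open} if it contains $G_{(E)}$ for some finite $E$.

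\begin{lem}\label{lem:guard}
Let $H$ be an open subgroup of $G$, let $Y\subseteq A$ be $H$-invariant, and
let $T\subseteq Y$ be a type. Then there is a nowhere dense set $K\subseteq Y$
such that $hT=T$ for all $h\in H_{(K)}$.
\end{lem}

\begin{proof}
Let $T$ be a type over $F$. The conclusion holds for $H_{(F)}$, with
$K=\emptyset$. Releasing the points of $F$ one at a time, we see that it is
enough to prove the conclusion for $H$, assuming that it holds for $H_f$ for
some point $f$.

Let $K_0\subseteq Y$ be a set which works for $H_f$. If $f\in Y$, then
$K_0\cup\{f\}$ works for $H$. So assume that $f\notin Y$. The $H$-orbit of $f$
is then disjoint from $Y$.

Put $L=H_{(K_0)}$. Since $L_f$ stabilizes $T$, the set $hT$ for $h\in L$
depends only on the point $u=hf$. For $u$ in the orbit $Lf$ we denote this set
by $T_u$, and we put
\[
D_u=T_u\mathbin{\triangle}T\subseteq Y.
\]
Note that an element $h\in L$ with $hf=u$ moves every point of $D_u$.

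Choose a finite set $E_0\supseteq F\cup\{f\}$ with $G_{(E_0)}\leq H$. Since
$K_0$ is nowhere dense, we can choose finite unions of types
$\emptyset=P_0\subseteq P_1\subseteq\cdots$, all disjoint from $K_0$, with
dense union. For $n\geq1$ let $E_n\supseteq E_0$ be a finite set such that
$P_n$ is $G_{(E_n)}$-invariant.

Say that $u\in Lf$ {\em survives at level $n$} if for every nowhere dense
$K\subseteq Y\setminus P_n$ there is $h\in H_{(K)}$ with $hf=u$ and $hT=T_u$.
Let $S$ be the set of those $u\in Lf$ which survive at some level $n$ with
$u\notin E_n$.

\begin{claim}\label{claim:survive}
There is a nowhere dense $K_1\subseteq Y$ such that $hf\in S$ whenever
$h\in L_{(K_1)}$ and $hT\neq T$.
\end{claim}

\begin{proof}
Consider the points $u\in Lf\setminus S$ with $D_u\neq\emptyset$. None of them
survives at level $0$, as is seen by taking $K$ to consist of one point of
$D_u$. To those which survive at no level, assign pairwise distinct numbers
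$n(u)$. For each of the others, let $n(u)+1$ be the first level at which it
survives; then $u\in E_{n(u)+1}$, because $u\notin S$.

The map $u\mapsto n(u)$ is thus finite-to-one, and $u$ does not survive at
level $n(u)$. Let $K(u)\subseteq Y\setminus P_{n(u)}$ be a nowhere dense set
witnessing this. The union $K_1$ of the sets $K(u)$ is nowhere dense by Lemma
\ref{lem:union}, and no element of $L_{(K_1)}$ maps $f$ to one of the points
under consideration.
\end{proof}

\begin{claim}\label{claim:nbhd}
If $u\in S$ and $z\in D_u$, then $u$ has a neighbourhood $N(u,z)\subseteq Lf$
such that $z\in D_v$ for all $v\in N(u,z)$.
\end{claim}

\begin{proof}
Let $u$ survive at level $n$, with $u\notin E_n$. We have $z\neq u$, since
$z\in Y$ and $u\notin Y$. Let $N(u,z)$ be the type of $u$ over
$E_n\cup\{z\}$, and let $v=ku$ with $k\in G_{(E_n\cup\{z\})}$.

The element $k$ belongs to $H$, fixes $f$, and stabilizes $T$, $Y$ and $P_n$.
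Hence $k^{-1}K_0$ is a nowhere dense subset of $Y\setminus P_n$, and some
$h\in H$ fixes it pointwise and satisfies $hf=u$ and $hT=T_u$. Then $khk^{-1}$
belongs to $L$, maps $f$ to $v$, and maps $T$ to $kT_u$. So $v\in Lf$ and
$D_v=kD_u$, and this set contains $z$.
\end{proof}

Let $\mathcal{D}$ be the countable family of non-empty sets $D_u$ with
$u\in S$. Call a finite union of types {\em clear} if it contains no member of
$\mathcal{D}$. The empty set is clear.

\begin{claim}\label{claim:clear}
If $R$ is clear and $Z$ is a non-empty open set, then $R\cup V$ is clear for
some type $V\subseteq Z$.
\end{claim}

\begin{proof}
Suppose not, and list the types contained in $Z$ as $V_0,V_1,\dots$. We choose
$u_j\in S$ and points $z_j$ recursively so that
\[
z_j\in D_{u_j}\setminus R\subseteq V_j\setminus\{z_0,\dots,z_{j-1}\}.
\]
To do so, take a type $V\subseteq V_j\setminus\{z_0,\dots,z_{j-1}\}$. Some
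member $D_{u_j}$ of $\mathcal{D}$ is contained in $R\cup V$, and it is not
contained in $R$.

For $i<j$ we have $z_i\notin D_{u_j}$, so $u_j\notin N(u_i,z_i)$ by Claim
\ref{claim:nbhd}. Thus $\{u_j:j\in\omega\}$ is discrete. Let $E$ be a finite
set such that $R$ is $G_{(E)}$-invariant. Then
\[
K=K_0\cup E_0\cup E\cup\{u_j:j\in\omega\}
\]
is nowhere dense.

Let $g\in G_{(K)}$. Then $g$ stabilizes $T$ and $R$. Also $g\in L$, so
$gT_{u_j}=T_{gu_j}=T_{u_j}$. Hence $g$ stabilizes the non-empty subset
$D_{u_j}\setminus R$ of $V_j$, and so $gV_j\cap V_j\neq\emptyset$ for every
$j$. If $g$ moved a point of $Z$, then, since $A$ is Hausdorff, that point would
lie in some $V_j$ disjoint from $gV_j$. Therefore $K$ pins $Z$, contrary to
(\ref{star}).
\end{proof}

By Claim \ref{claim:clear} there are clear sets
$R_0\subseteq R_1\subseteq\cdots$ with dense union. Enumerate $\mathcal{D}$,
and choose in its $i$-th member a point outside $R_i$. By Lemma
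\ref{lem:union} the chosen points form a nowhere dense set $K_2\subseteq Y$.

Suppose that $h\in H$ fixes $K_0\cup K_1\cup K_2$ pointwise and that
$hT\neq T$. By Claim \ref{claim:survive}, $D_{hf}$ belongs to $\mathcal{D}$, so
it meets $K_2$. But $h$ moves every point of $D_{hf}$. This contradiction shows
that $K_0\cup K_1\cup K_2$ is as required.
\end{proof}

For an open subgroup $H$, let $\fin(H)$ be the set of points whose $H$-orbit is
finite.

\begin{lem}\label{lem:open}
Let $H$ be an open subgroup of $G$. Then $\fin(H)$ is finite. If $F$ is finite
and $x\notin\fin(H)\cup F$, then the $H_{(F)}$-orbit of $x$ is a neighbourhood
of $x$.
\end{lem}

\begin{proof}
Let $E$ be finite with $G_{(E)}\leq H$. Then $\fin(H)\subseteq E$. Choose
$h\in H$ with $hx\notin E$. We have $G_{(h^{-1}E)}=h^{-1}G_{(E)}h\leq H$, so the
orbit contains the type of $x$ over $h^{-1}E\cup F$.
\end{proof}

\begin{lem}\label{lem:chain}
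Let $T_0,T_1,\dots$ be pairwise disjoint types, and put
$Y_n=A\setminus\bigcup_{j<n}T_j$. There are open subgroups
$G=H_0\geq H_1\geq\cdots$ and nowhere dense sets $K_n\subseteq Y_n$ such that
for every $n$:
\begin{enumerate}
\item $H_n$ stabilizes each $T_j$ with $j<n$, and fixes $\fin(H_n)$ pointwise.
\item $(H_n)_{(K_n)}\leq H_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\fin(G)=\emptyset$. Suppose that $H=H_n$ has been found, and note that
it stabilizes $Y_n$. Let $H'$ be the setwise stabilizer of $T_n$ in $H$, let
$M=\fin(H')$, and put $H_{n+1}=H'_{(M)}$. This is an open subgroup of finite
index in $H'$, so $\fin(H_{n+1})=M$ and the first condition holds for $n+1$.

For each ordered pair of distinct points $u,v\in M\setminus\fin(H)$, Lemma
\ref{lem:open} shows that the $H_u$-orbit of $v$ is infinite. So we can choose
$k_{uv}\in H_u$ with $v\notin k_{uv}M$. Apply Lemma \ref{lem:guard} to $T_n$
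and to each of the finitely many types $k_{uv}T_n\subseteq Y_n$, and let $K_n$
be the union of the resulting sets.

Let $h\in H_{(K_n)}$. Then $h\in H'$, so $h$ permutes $M$, and it fixes
$\fin(H)$ pointwise. Also $h\in k_{uv}H'k_{uv}^{-1}$, so $h$ permutes
$k_{uv}M$. This set contains $u$ but not $v$, and hence $hu\neq v$. It follows
that $h$ fixes $M$ pointwise, that is, $h\in H_{n+1}$.
\end{proof}

We are now able to construct colour-preserving automorphisms.

\begin{thm}\label{thm:omega}
If $A$ is homeomorphic to $\Q$ and {\rm(\ref{star})} holds, then $D(G)=\omega$.
\end{thm}

\setcounter{claim}{0}
\begin{proof}
Let $c$ be a colouring of $A$ with finitely many colours. Call a type $T$
{\em uniform} if $c(V)=c(T)$ for every non-empty open $V\subseteq T$. Every type
contains a uniform type, namely a subtype with as few colours as possible. So
there is an infinite maximal family $T_0,T_1,\dots$ of pairwise disjoint
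uniform types, and its union is dense. Let $Y_n$, $H_n$ and $K_n$ be as in
Lemma \ref{lem:chain}.

For finite tuples $\bar a$ and $\bar b$, write $\bar a\approx_n\bar b$ if for
every nowhere dense $K\subseteq Y_n$ there is $h\in(H_n)_{(K)}$ with
$h\bar a=\bar b$. This is an equivalence relation, and it is $H_n$-invariant
because $H_n$ stabilizes $Y_n$. By adding $K_n$ to $K$, we see that
$\bar a\approx_n\bar b$ implies $\bar a\approx_{n+1}\bar b$. Hence the union
$\approx$ of these relations is also an equivalence relation. If $x\in T_j$ and
$x\approx y$, then $y\in T_j$, as is seen by taking $n>j$.

\begin{claim}\label{claim:start}
There are distinct points $x$ and $y$ with $x\approx y$.
\end{claim}

\begin{proof}
Suppose not. List the pairs of distinct points as $(x_i,y_i)$, and let
$K_i'\subseteq Y_i$ be a nowhere dense set witnessing $x_i\not\approx_iy_i$. By
Lemma \ref{lem:union}, the set $K=\bigcup_i(K_i\cup K'_i)$ is nowhere dense. An
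element of $G_{(K)}$ lies in every $H_i$, by induction on $i$, and so maps no
$x_i$ to $y_i$. Thus $K$ is a base, contrary to (\ref{star}).
\end{proof}

\begin{claim}\label{claim:extend}
If $\bar a\approx\bar b$ and $x\in A$, then $\bar ax\approx\bar by$ for some
$y\in A$.
\end{claim}

\begin{proof}
Let $\bar a\approx_n\bar b$, and suppose that there is no such $y$. List $A$ as
$y_0,y_1,\dots$, and let $K'_i\subseteq Y_{n+i}$ be a nowhere dense set
witnessing $\bar ax\not\approx_{n+i}\bar by_i$. Then
$K=\bigcup_i(K_{n+i}\cup K'_i)$ is a nowhere dense subset of $Y_n$, so some
$h\in(H_n)_{(K)}$ maps $\bar a$ to $\bar b$. This $h$ lies in every $H_{n+i}$,
and $hx=y_i$ for some $i$. This contradicts the choice of $K'_i$.
\end{proof}

\begin{claim}\label{claim:room}
Suppose that $y\approx y'$ for some $y'\neq y$, and let $\bar b$ be a tuple in
which $y$ does not occur. Then $y$ lies in some $T_j$, and the set
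$\{w:\bar by\approx\bar bw\}$ contains a non-empty open subset of $T_j$.
\end{claim}

\begin{proof}
Let $y\approx_my'$. Then $y\notin Y_m$, for otherwise we could take $K=\{y\}$.
So $y$ lies in some $T_j$, and the set in the claim is contained in $T_j$.

Some element of $H_m$ maps $y$ to $y'$, while $H_m$ fixes $\fin(H_m)$
pointwise. Hence $y'\notin\fin(H_m)$. By Lemma \ref{lem:open} the orbit of $y'$
under $(H_m)_y$ is infinite, and by invariance all its points are
$\approx_m$-equivalent to $y$. We may therefore assume that $y'$ does not occur
in $\bar b$.

By repeated use of Claim \ref{claim:extend}, there are $n$ and $\bar b'$ with
$\bar by\approx_n\bar b'y'$. Let $h\in H_n$ map $\bar by$ to $\bar b'y'$. Then
$y'$ does not occur in $\bar b'$, and as before $y'\notin\fin(H_n)$. By Lemma
\ref{lem:open}, the orbit $N$ of $y'$ under the pointwise stabilizer in $H_n$
of $\bar b$, $\bar b'$ and $y$ is a neighbourhood of $y'$.

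For $w\in N$, invariance gives $\bar by\approx_n\bar b'w$, and hence
$\bar b'y'\approx_n\bar b'w$. Applying $h^{-1}$, we obtain
$\bar by\approx_n\bar b\,(h^{-1}w)$. So the set in the claim contains the
neighbourhood $h^{-1}N$ of $y$.
\end{proof}

Call a pair of tuples $(\bar a,\bar b)$ {\em good} if $\bar a\approx\bar b$ and
corresponding entries have the same colour. Take a point $x_0$ which is
equivalent to another point, by Claim \ref{claim:start}. By Claim
\ref{claim:room} with $\bar b$ empty, the class of $x_0$ contains a non-empty
open subset of the uniform type $T_j$ in which $x_0$ lies. This subset is still
non-empty and open after $x_0$ is removed, so it contains a point
$y_0\neq x_0$ with $c(y_0)=c(x_0)$. The pair $(x_0,y_0)$ is good.

Now let $(\bar a,\bar b)$ be good, and let $x$ be a point not in $\bar a$. By
Claim \ref{claim:extend} there is $y$ with $\bar ax\approx\bar by$. If $y=x$,
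then this pair is good. Otherwise Claim \ref{claim:room} applies to $y$ and
$\bar b$. It gives a non-empty open set of points $w$ with
$\bar ax\approx\bar bw$, inside the type $T_j$ which contains $y$, and hence
$x$. Since $T_j$ is uniform, one of these points has colour $c(x)$. So a good
pair can be extended to include any given point on the left, and by symmetry on
the right.

Going back and forth from $(x_0,y_0)$, we obtain a permutation $g$ of $A$ which
preserves $c$ and moves $x_0$. Each finite restriction of $g$ extends to an
element of $G$, so $g\in G$ because $G$ is closed. Hence $c$ is not
distinguishing.
\end{proof}

\section{Homogeneous structures with strong amalgamation}\label{section:strong}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is closed, and it has no algebraicity by Theorem \ref{thm:sap}.
Item \ref{m:local} implies Item \ref{m:base} by Lemma \ref{lem:global}. Item
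\ref{m:base} implies Item \ref{m:two} by Theorem \ref{thm:two}, and Item
\ref{m:two} obviously implies Item \ref{m:finite}. Finally, suppose that
$D(G)$ is finite. Then $A$ is homeomorphic to $\Q$ by Lemma \ref{lem:twins}, and
(\ref{star}) fails by Theorem \ref{thm:omega}. This is Item \ref{m:local}.
\end{proof}

The same proof applies to every transitive closed permutation group with no
algebraicity on a countably infinite set.

\subsection{Free amalgamation}

The free amalgamation theorem of \cite{L-N-S} takes the following exact form,
in which unary relations are allowed and transitivity is not assumed.

\begin{cor}
Let $\mathfrak{A}$ be a countably infinite homogeneous structure with free
amalgamation. If every point occurs in a related tuple together with some other
point, then $D(\mathfrak{A})=2$. Otherwise $D(\mathfrak{A})=\omega$.
\end{cor}

\begin{proof}
If $x$ occurs in no such tuple, then the transposition of any two points of its
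infinite orbit is an automorphism, and $D(\mathfrak{A})=\omega$.

Suppose that there is no such $x$. By free amalgamation and homogeneity, for
every finite $S$ and $x\in S$ there is a non-empty set $W$, disjoint from $S$,
with two properties. First, $W\cup\{x\}$ is the set of entries of a related
tuple. Second, no related tuple with entries in $S\cup W$ meets both $W$ and
$S\setminus\{x\}$. Call $W$ a {\em petal at $x$ over $S$}.

List the pairs of distinct points as $(x_i,y_i)$. Choose finite sets
$S_0\subseteq S_1\subseteq\cdots$ with $x_i,y_i\in S_i$, and petals $W_i$ at
$x_i$ over $S_i$. Let $S_{i+1}$ contain $W_i$ and also, for each $w\in W_i$,
two disjoint petals $W'$ and $W''$ at $w$. No automorphism fixing $W_i$
pointwise maps $x_i$ to $y_i$, so $K=\bigcup_iW_i$ is a base.

If the type of $w\in W_i$ over $W'\cup W''$ contained a point of $W_j$ with
$j>i$, then the second property of $W_j$ would force $W'=W''=\{x_j\}$. So $K$
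is discrete, and Theorem \ref{thm:two} applies.
\end{proof}

\subsection{Superpositions}

Let $\mathfrak{A}_1$ and $\mathfrak{A}_2$ be countably infinite homogeneous
structures with strong amalgamation, in disjoint signatures. Consider the
finite structures whose two reducts lie in the ages of $\mathfrak{A}_1$ and
$\mathfrak{A}_2$. They form the age of a homogeneous structure
$\mathfrak{A}_1*\mathfrak{A}_2$, which has strong amalgamation and whose
reducts are copies of $\mathfrak{A}_1$ and $\mathfrak{A}_2$. The argument of
\cite{L-N-S} for the double rationals $\Q*\Q$ now extends to these structures.

\begin{cor}
If neither $\Aut(\mathfrak{A}_1)$ nor $\Aut(\mathfrak{A}_2)$ contains a
transposition, then $D(\mathfrak{A}_1*\mathfrak{A}_2)=2$.
\end{cor}

\begin{proof}
Let $\tau_1$ and $\tau_2$ be the topologies of the two reducts. Both are
metrizable by Lemma \ref{lem:twins}, and both are coarser than the topology of
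the superposition. Every type of the first reduct meets every type of the
second. Indeed, they can be refined to types over a common finite set, and the
one-point extension which realizes both belongs to the age.

We can therefore choose a sequence which converges in $\tau_1$ and whose range
$K$ is dense in $\tau_2$. Apart from the limit, $K$ is discrete, so it is
nowhere dense. Automorphisms are $\tau_2$-homeomorphisms, so $K$ is a base. Now
apply Theorem \ref{thm:two}.
\end{proof}

\subsection{Metric spaces and directed graphs}

\begin{ex}
The countable Urysohn spaces of \cite{B-L-P-S} are transitive and have strong
amalgamation. Theorem \ref{thm:main} therefore gives their dichotomy with no
analysis of the set of distances. It gives the same for every homogeneous
countably infinite metric space with strong amalgamation, whether or not it is
universal for its distances.
\end{ex}

\begin{ex}
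Let $\mathbb{T}^\infty$ be the random tournament and $I_n$ the edgeless graph
on $n\geq2$ vertices. The wreath product $\mathbb{T}^\infty[I_n]$ is transitive
and has distinguishing number $n+1$ \cite{L-N-S}. So strong amalgamation cannot
simply be omitted from Theorem \ref{thm:main}.

The disjoint union $I_n[\mathbb{T}^\infty]$, on the other hand, has strong
amalgamation. Since $D(\mathbb{T}^\infty)=2$ \cite{L-N-S}, each copy of
$\mathbb{T}^\infty$ has a nowhere dense base, and the union of these is a
nowhere dense base for the whole structure. Hence
$D(I_n[\mathbb{T}^\infty])=2$ for all $n$. This corrects the value given for
$n\geq3$ in the 2008 arXiv version of \cite{L-N-S}.
\end{ex}

\section{Conclusion}\label{section:conclusion}

By Theorem \ref{thm:main}, the automorphism group of a counterexample to the
conjecture must have algebraicity. Algebraicity over a single point is easily
ruled out, by an argument in the spirit of \cite{S-T-W}, where all suborbits
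are assumed to be finite.

\begin{prop}
Let $G$ be primitive on a countably infinite set. If $G_x$ has a finite orbit
other than $\{x\}$, then $D(G)=2$.
\end{prop}

\begin{proof}
Let $C(x)$ be the union of the finite orbits of $G_x$. If $y\in C(x)$ then
$C(y)\subseteq C(x)$. Were these sets finite, they would have equal size and
would form a non-trivial block system. So $G_x$ has infinitely many finite
orbits $\Delta_i(x)$, and we put $\Delta_i(gx)=g\Delta_i(x)$. The relation
$\Delta_i(y)=\Delta_i(z)$ is an invariant equivalence relation. It is not
universal, because $G$ has no non-empty finite invariant set, and so it is
equality.

Treat the pairs $(y,z)$ of distinct points in turn, colouring finitely many
points at each step. Choose $i$ such that $\Delta_i(y)\cup\Delta_i(z)$ is still
uncoloured. Colour $\Delta_i(y)$ blue and the non-empty set
$\Delta_i(z)\setminus\Delta_i(y)$ red. Then no colour-preserving element of $G$
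maps $y$ to $z$. Points left uncoloured at the end may be coloured red.
\end{proof}

The conjecture is thus reduced to primitive structures in which algebraicity
first appears over two or more points, as it does in an affine space over a
finite field. We have not settled this case. The types there no longer generate
a topology without isolated points, and the proof of Theorem \ref{thm:two}
breaks down. We expect that the distinguishing number of such a structure is
always two.

\end{document}
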